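\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Glue}{\mathsf{Glue}}

\title{\bf Triangulated spheres constructed from trees\\ in dimension four and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Encodings by trees underlie much of what is known about two-dimensional random geometry. Budd and Lionni carried this idea to dimension three, with a bijection between a family of tree-decorated triangulations of the 3-sphere and certain triples of plane trees. We extend their bijection to every dimension $d$: triangulations whose faces decompose hereditarily into $d$ trees correspond to an explicit family of $d$-tuples of plane trees. In dimension four the topology is decided by a genus computed from three of the four trees. The triangulation is the standard piecewise linear 4-sphere if this genus vanishes and is not a manifold otherwise, and both cases occur. We also prove that every triangulation of the standard sphere of dimension $3$, $4$ or $5$ has a subdivision in the family. Finally, exponential upper and lower bounds are given for the number of these 4-spheres and 5-spheres.
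\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Random geometries assembled from trees}
A planar map with a distinguished spanning tree is determined by that tree, its dual tree, and the way in which their contours are matched. This bijection of Mullin \cite{Mullin} is the discrete prototype of the mating of trees \cite{DMS}. It suggests looking for tractable models of random geometry in higher dimensions among the triangulations that can be assembled from a few trees.

Budd and Lionni \cite{BL} found such a model in dimension three. They consider triangulations $T$ with a spanning tree of tetrahedra $T_0$ and a spanning tree of edges $E$, such that removing $T_0$ and cutting along $E$ leaves a tree of triangles in which the cut edges form a spanning tree. Their main theorem states that these are 3-spheres, in bijection with \emph{triple-trees}, which consist of a triangulated polygon and two non-crossing pairings of its sides. Budd and N\'emeth \cite{BN} reformulated the model in terms of the \emph{middle graph} of remaining edges and triangles, and found numerical evidence for a phase that is absent from ordinary Dynamical Triangulations.

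The dimension relevant to quantum gravity is four, and there no such bijection seems to be known. Melonic spheres are encoded by a single tree in any dimension, but they are branched polymers \cite{GR}. Locally constructible spheres \cite{DJ,BZ} are exponentially bounded in any dimension, but the bound does not come from a bijection. The iterated foldings of \cite{LM} use many trees, but are not defined as triangulated manifolds.

\subsection{Obstacles beyond three dimensions}
Three difficulties arise when one tries to add a dimension.
\begin{enumerate}[label={(C\arabic*)}]
\item \textbf{Planarity is lost.} In \cite{BL} the graph $E$ is shown to be a tree by drawing the two pairings as a system of loops on the 2-sphere. Three non-crossing pairings need not fit on a sphere.
\item \textbf{The certificate of topology fails.} A 3-dimensional triangulation with a discrete Morse gradient \cite{Forman} that has two critical simplices is a sphere. In dimension four it need not be a manifold.
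\item \textbf{The family might be too small.} The number of constraints roughly doubles with each dimension, so that only very special geometries, or none at all, might satisfy them.
\end{enumerate}
We deal with (C1) by means of the graph foldings of Stallings \cite{Stallings}, and with (C2) by computing the singularities from the trees. For (C3) we use the fibres of a map onto a simplex, an idea taken from the theory of multisections \cite{RT,BCGM}, together with the tent moves of Regge calculus \cite{Sorkin}.

\medskip
\emph{This paper resolves (C1) in all dimensions, (C2) in dimension four, and (C3) in dimensions three, four and five.}

\section{The model and main results}

\subsection{Arboreal triangulations}
A \emph{complex} is obtained from finitely many simplices by identifying faces along affine bijections, in such a way that no face is identified with itself by a non-trivial map. Different faces of one simplex may be identified, and incidences are counted with multiplicity. A \emph{$d$-triangulation} is a connected complex obtained from oriented $d$-simplices by gluing all their $(d-1)$-faces in pairs, by orientation-reversing maps. It need not be a manifold. We call it a \emph{sphere} if it is piecewise linearly (PL) homeomorphic to the boundary of a $(d+1)$-simplex.

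A \emph{layering} of a complex $K$ gives each $k$-face a \emph{level}, which is either $k$ (the face is \emph{up}) or $k-1$ (the face is \emph{down}). Vertices are up, and the $d$-simplices of a $d$-triangulation are down. The faces of level less than $m$ form a subcomplex $K^{<m}$.

The \emph{layer} $G_j(K)$ is the bipartite graph whose nodes are the faces of level $j$, with an edge for each incidence between an up $j$-face and a down $(j+1)$-face. The \emph{unfolding} $U_j(K)$ consists of one simplex for each node, glued only as the edges of $G_j(K)$ prescribe. It maps to $K$ and so inherits a layering, which lets us iterate. We put $U_\emptyset(K)=K$ and, for a set of levels $I$ with minimum $i$,
\[
G_I(K)=G_i\bigl(U_{I\setminus\{i\}}(K)\bigr),\qquad U_I(K)=U_i\bigl(U_{I\setminus\{i\}}(K)\bigr).
\]
A layered $d$-triangulation $T$ is \emph{arboreal} if $G_I(T)$ is a tree for every non-empty proper subset $I$ of $\{0,\dots,d-1\}$. A \emph{root} of $T$ is a positively oriented ordering $(v_0,\dots,v_d)$ of the vertices of one $d$-simplex such that $v_0\cdots v_k$ is down for all $k\ge1$.

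In an arboreal triangulation the down edges form a spanning tree $E$, and the up $(d-1)$-faces form a spanning tree of the dual graph. For $d=3$ the layer $G_1$ is the middle graph, and in the notation of \cite{BL} we have $U_2=T_0$, $U_1=T^{T_0}_E$ and $U_{01}=\mathsf{Cut}(E)$. Lemma~\ref{lem:three} shows that the arboreal 3-triangulations are exactly the decorated triangulations of \cite{BL}. For spheres of any dimension the conditions with $d-1\in I$ follow from the others (Proposition~\ref{prop:spine}).

\subsection{Tuple-trees and their associated triangulations}\label{sec:tuples}
A \emph{tree of $k$-simplices} is built from one $k$-simplex by repeatedly attaching a $k$-simplex with a new vertex along a $(k-1)$-face. It is a \emph{stacked ball} if no $(k-1)$-face lies in more than two simplices, and its boundary is then called \emph{stacked}.

Let $W$ be a tree of $k$-simplices, $k\ge2$. Suppose that the simplices around each oriented $(k-1)$-face are cyclically ordered, with opposite orientations giving opposite orders. The \emph{contour} of $W$ has two oppositely oriented copies of each $k$-simplex, called \emph{companions}. Whenever $\theta'$ follows $\theta$ around an oriented face $\sigma$, the copy of $\theta$ inducing the orientation of $\sigma$ is glued along $\sigma$ to the copy of $\theta'$ inducing the opposite one. A layered $k$-triangulation is \emph{hierarchical} if it is such a contour and each of its down $(k-1)$-faces is shared by two companions.

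Let $\mathcal O_n$, $n\geq2$, be the set of rooted outerplanar triangulations of the $2n$-gon, and $\mathcal P_n$ the set of non-crossing pairings of its sides. Both are families of plane trees. We define by induction on $d$ a set $\mathcal M^d_n\subset\mathcal O_n\times\mathcal P_n^{d-1}$ of \emph{$d$-tuple-trees of size $n$}, together with a map $\Phi$ to rooted layered $d$-triangulations.

For $d=2$ all pairs are allowed. The triangulation $\Phi(t,\pi)=\Glue(t,\pi)$ is obtained by gluing the sides of $t$ according to $\pi$, and the glued sides are its down edges. For $d\ge3$, the tuple $(t,\pi_1,\dots,\pi_{d-1})$ belongs to $\mathcal M^d_n$ if dropping either of its last two entries gives an element of $\mathcal M^{d-1}_n$, and
\begin{equation}\label{eq:def}
A=\Phi(t,\pi_1,\dots,\pi_{d-2})\text{ is stacked},\qquad
H=\Phi(t,\pi_1,\dots,\pi_{d-3},\pi_{d-1})\text{ is hierarchical}.
\end{equation}
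Both $A$ and $H$ arise by gluing up the boundary of one ball. This ball is $t$ if $d=3$, and the stacked ball bounded by $\Phi(t,\pi_1,\dots,\pi_{d-3})$ if $d\ge4$. Hence $A$ and $H$ have the same $(d-1)$-simplices.

To construct $\Phi(t,\pi_1,\dots,\pi_{d-1})$, take the stacked ball $B$ bounded by $A$. Glue each boundary simplex to its companion in $H$, matching the vertices that coincide in $H$. The interior faces of $B$ receive level $d-1$, while the other levels and the root come from $A$. That this is well defined is part of Theorem~\ref{thm:main}.

For $d=3$ we recover the triple-trees, with $\pi_1=\pi_{\mathrm A}$ and $\pi_2=\pi_{\mathrm H}$, apart from the two degenerate ones that have no tetrahedra.

\subsection{Main bijective result}
We write $\ell(\pi,\pi',\dots)$ for the number of orbits of the group generated by some pairings. For two pairings this is the number of loops of their meander system.

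\begin{theorem}\label{thm:main}
For every $d\ge2$, the map $\Phi$ is a bijection between $d$-tuple-trees and rooted arboreal $d$-triangulations. If $(t,\pi_1,\dots,\pi_{d-1})$ has size $n$ and image $T$, then:
\begin{enumerate}[label=$\blacktriangleright$]
\item the number $N$ of $d$-simplices of $T$ satisfies $2n=(d-1)!\,N+2\sum_{k=0}^{d-2}k!$;
\item for $d\ge3$, the triangulations in \eqref{eq:def} are the boundary of $U_{d-1}(T)$ and the contour of $U_{d-2}(T)$;
\item $T$ has $1+\ell(\pi_1,\dots,\pi_{d-1})$ vertices;
\item $T$ has a discrete Morse gradient with two critical simplices. It is homotopy equivalent to $S^d$, and it is a sphere whenever it is a PL manifold, which is always the case for $d\le3$.
\end{enumerate}
\end{theorem}

The case $d=2$ is Mullin's bijection, and the case $d=3$ is \cite[Theorem~1]{BL}.

For $d=4$ the three pairings define a 3-edge-coloured cubic graph on $2n$ points, which is bipartite because the pairings are non-crossing. Filling in its bicoloured cycles gives a union of closed orientable surfaces, whose total genus $g$ is given by
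\begin{equation}\label{eq:genus}
2g=n+2\ell(\pi_1,\pi_2,\pi_3)-\ell(\pi_1,\pi_2)-\ell(\pi_1,\pi_3)-\ell(\pi_2,\pi_3).
\end{equation}
We call a quadruple-tree \emph{planar} if $g=0$.

\begin{theorem}\label{thm:four}
The triangulation associated to a quadruple-tree is a 4-sphere, with its standard PL structure, if $g=0$. It is not a manifold if $g>0$. Both cases occur. In particular, planar quadruple-trees of size $3N+4$ are in bijection with rooted arboreal 4-spheres with $N$ four-simplices.
\end{theorem}

\subsection{Subdivisions and enumeration bounds}
Every sphere has a shellable subdivision \cite{BM}, and hence a locally constructible one \cite{BZ}. The same turns out to hold for the much more rigid arboreal class. To our knowledge this is new for triple-trees as well.

\begin{theorem}\label{thm:sub}
Let $S$ be a triangulated sphere of dimension $3$, $4$ or $5$. There exist an arboreal sphere $T$ and a PL homeomorphism $T\to S$ under which every face of $S$ is a union of faces of $T$.
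\end{theorem}

In Section~\ref{sec:bounds} we show that the number $Q_N$ of planar quadruple-trees of size $3N+4$, which vanishes for odd $N$, satisfies
\[
2^{N-10}\le Q_N\le 2^{30N+40}\qquad\text{for even }N\ge10 .
\]
Two questions are left open. We have not been able to show that arboreal triangulations exist in every dimension: existence is proved here only for $d\le5$. For $d\ge5$ we also give no test on the trees for $T$ to be a manifold.

\section{Origin in $d$-dimensional triangulations}

\subsection{Generalities on stacked and hierarchical triangulations}
If $G_j(K)$ is a tree, then $U_j(K)$ is a tree of $(j+1)$-simplices or a single $j$-simplex. In particular it is simplicial and contractible, and the nodes containing a given face of $U_j(K)$ span a subtree.

A stacked $k$-ball with $k\ge3$ is determined by its boundary. Indeed both have the same graph, and by induction the $k$-simplices of the ball are the $(k+1)$-cliques of this graph.

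\begin{lemma}\label{lem:hier}
Let $H$ be a hierarchical $k$-triangulation, the contour of $W$. Two simplices of $H$ are companions if and only if they have the same vertices, and $W$ is obtained from $H$ by identifying companions. The layering descends to $W$, the layer $G_{k-1}(W)$ is a tree, $U_{k-1}(W)=W$, and $W^{<k-1}=H^{<k-1}$.
\end{lemma}

\begin{proof}
Attaching a simplex to $W$ cuts the contour along one $(k-1)$-face and inserts two simplices, glued along the $k$ facets that contain the new vertex. By induction, the projection $H\to W$ is bijective on faces of dimension at most $k-2$. Since $W$ is simplicial, this characterizes companions.

A $(k-1)$-face lying in $r$ simplices of $W$ has $r$ preimages, and these are merged when companions are identified. If $r>1$, none of them is shared by two companions, so they are all up. Thus the layering descends, and each down $(k-1)$-face of $W$ lies in one simplex and has one preimage. The remaining claims follow.
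\end{proof}

Now let $T$ be a layered $d$-triangulation, $d\ge3$, for which $G_{d-1}$ and $G_{d-2}$ are trees. Then $U_{d-1}(T)$ is a stacked ball, and we denote its boundary by $A(T)$. We orient it so that dropping the last vertex is a bijection from the roots of $T$ to those of $A(T)$. The simplices of $A(T)$ are the two sides of the down $(d-1)$-faces of $T$.

Around an up $(d-2)$-face of $T$, the down $(d-1)$-faces are cyclically ordered, and the facing sides of consecutive ones are glued in $A(T)$. Let $H(T)$ be the contour of $U_{d-2}(T)$ for these cyclic orders. It has the same simplices as $A(T)$ and the same gluings along up $(d-2)$-faces, while along a down $(d-2)$-face each simplex is glued to its companion. So $H(T)$ is hierarchical, and
\begin{align}
U_{d-2}(A(T))&=U_{d-2}(H(T)),\label{eq:common}\\
G_I(A(T))&=G_{I\cup\{d-1\}}(T)&&\text{for }\emptyset\ne I\subset\{0,\dots,d-2\},\label{eq:A}\\
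G_I(H(T))&=G_{I\cup\{d-2\}}(T)&&\text{for }\emptyset\ne I\subset\{0,\dots,d-3\}.\label{eq:H}
\end{align}
Here \eqref{eq:A} holds because $A(T)=U_{d-1}(T)^{<d-1}$, and \eqref{eq:H} follows from Lemma~\ref{lem:hier}.

\begin{lemma}\label{lem:three}
A layered 3-triangulation is arboreal as soon as $G_0$, $G_1$, $G_2$ and $G_{01}$ are trees.
\end{lemma}

\begin{proof}
On a layered 2-sphere, $G_0$ is a tree if and only if $G_1$ is, by planar duality. Applied to $H(T)$, this shows that $G_1(H(T))=G_1(A(T))=G_{12}(T)$ is a tree. Applied to $A(T)$, it then shows that $G_{02}(T)$ is a tree.
\end{proof}

\begin{lemma}\label{lem:descent}
If $T$ is arboreal and $d\ge3$, then $A(T)$ and $H(T)$ are arboreal. For $d\ge2$, an arboreal $T$ has a root, and $G_{\{0,\dots,d-1\}}(T)$ is a cycle.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:common}--\eqref{eq:H}. Passing repeatedly to $A(T)$ reduces the second claim to $d=2$, where $U_1(T)$ is a triangulated polygon whose sides are its down edges.
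\end{proof}

\subsection{Folding layered complexes}
Given two quotients $K'$ and $K''$ of a layered complex $C$, both respecting levels, their \emph{pushout} is the quotient of $C$ by all identifications made in either of them. A priori it may identify a face with itself by a non-trivial map. The next lemma replaces the analysis of meander systems in \cite{BL}.

\begin{lemma}\label{lem:fold}
Let $K$ be this pushout. Suppose that $G_j(C)$ is connected and that $G_j(K')$ and $G_j(K'')$ are trees. Then no face of level $j$ is non-trivially identified with itself in $K$, the layer $G_j(K)$ is a tree, and $U_j(K)$ is the pushout of the quotients $U_j(K')$ and $U_j(K'')$ of $U_j(C)$.
\end{lemma}

\begin{proof}
As $G_j(K')$ is a tree, we can label the vertices of each level-$j$ simplex of $K'$ injectively by elements of $\{0,\dots,j+1\}$, so that the labels agree along every edge of $G_j(K')$. Do the same for $K''$, and pull both labellings back to $C$. The labels of a node determine those of its neighbours, and $G_j(C)$ is connected. After a global permutation the two labellings therefore coincide. All identifications of level-$j$ faces then preserve labels. This proves the first claim, and shows that $G_j(K)$ is the pushout of the graphs $G_j(K')$ and $G_j(K'')$.

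Starting from $G_j(C)$, repeatedly identify two edges that share a node and have the same image in $G_j(K')$. When no such fold is left, we have a locally injective map from a connected graph onto a tree, which is an isomorphism. So $G_j(K')$ arises from $G_j(C)$ by a sequence of folds, and $G_j(K)$ arises from $G_j(K'')$ by the same sequence of identifications. At each step the two edges involved coincide or share a node, so the graph remains a tree.

Finally, $U_j(K)$ and the pushout of the unfoldings are the same quotient of the disjoint union of the level-$j$ simplices of $C$. In both, one glues along the edges of $G_j(C)$ and identifies simplices with the same image in $K'$ or in $K''$.
\end{proof}

\subsection{Tuple-trees encode arboreal triangulations}

\begin{proposition}\label{prop:step}
For $d\ge3$, the map $T\mapsto(A(T),H(T))$ is a bijection from rooted arboreal $d$-triangulations to pairs $(A,H)$ of rooted arboreal $(d-1)$-triangulations such that $A$ is stacked, $H$ is hierarchical, and $U_{d-2}(A)=U_{d-2}(H)$ as rooted layered balls.
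\end{proposition}

\begin{proof}
The map takes values in this set by Lemma~\ref{lem:descent} and \eqref{eq:common}. The root makes the isomorphism between the two balls unique. The map is injective, because $T$ is recovered by filling $A(T)$ with its stacked ball and gluing the simplices that are companions in $H(T)$.

Conversely, let $(A,H)$ be such a pair and let $T$ be the result of this filling and gluing. Put $C=U_{d-2}(A)=U_{d-2}(H)$, and let $H$ be the contour of $W$. The gluings that turn $C$ into $H$ only join companions, so $W$ is the quotient of $C$ that identifies companions. The image $K$ of $A$ in $T$ is therefore the pushout of
\begin{equation}\label{eq:pushout}
A\longleftarrow C\longrightarrow W .
\end{equation}
Both maps preserve levels, so $T$ inherits levels. We examine $G_I(T)$ according to the maximum of $I$.
\begin{itemize}
\item We have $U_{d-1}(T)=B$, the stacked ball bounded by $A$. As $A$ is arboreal, $G_I(T)$ is a tree for all proper $I$ that contain $d-1$.
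\item The map $C\to A$ is bijective on faces of level $d-2$, so the faces of this level in $K$ are those of $W$, and $U_{d-2}(T)=W$. By Lemma~\ref{lem:hier}, and as $H$ is arboreal, $G_I(T)$ is a tree whenever $\max I=d-2$.
\item For every non-empty $J\subset\{0,\dots,d-3\}$, the graphs $G_J(A)$ and $G_J(W)=G_J(H)$ are trees. The graph $G_J(C)=G_{J\cup\{d-2\}}(A)$ is a tree or, by Lemma~\ref{lem:descent}, a cycle. If $\max I\le d-3$, we can thus apply Lemma~\ref{lem:fold} to the elements of $I$ in decreasing order, and $G_I(T)$ is a tree.
\end{itemize}
Along the way we have seen that no face of any level is non-trivially identified with itself. Companions have opposite orientations, so $T$ is an arboreal $d$-triangulation. By construction $A(T)=A$. Also $H(T)=H$, since both are obtained from $C$ by gluing each simplex to its companion along its down $(d-2)$-faces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the last item]
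An arboreal 2-triangulation has Euler characteristic $2$, and cutting it along its spanning tree inverts $\Glue$. Let $d\ge3$, and assume the theorem in lower dimensions. The images of two $(d-1)$-tuple-trees have the same ball $U_{d-2}$ exactly when the tuples agree except for their last entries. For $d=3$ this holds because the ball is $t$. For $d\ge4$ it holds because the ball is determined by its boundary, which is the image under $\Phi$ of the tuple without its last entry. So the pairs in Proposition~\ref{prop:step} correspond to the $d$-tuple-trees, and the inverse map constructed there is $\Phi$. This gives the bijection and the second item.

A stacked $k$-ball with $N_k$ simplices has $N_{k-1}=(k-1)N_k+2$ boundary simplices. Iterating from $N_d=N$ down to $N_1=2n$ gives the first item.

Finally, the down edges of $T$ are the orbits of $\pi_1,\dots,\pi_{d-1}$ on the sides of $t$. This is clear for $d=2$, and follows by induction from \eqref{eq:pushout}, since $W$ and $H$ have the same down edges. These edges form a spanning tree, which gives the third item.
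\end{proof}

\section{Arboreal triangulations and collapsibility}

We use three classical facts.
\begin{itemize}
\item A regular neighbourhood of a collapsible polyhedron in a PL manifold is a PL ball. In particular a collapsible PL manifold is a ball (Whitehead, see \cite[Ch.~3]{RS}).
\item The closure of the complement of a PL $d$-ball in a $d$-sphere is a PL ball (Newman, see \cite[Ch.~3]{RS}).
\item A PL 2-sphere in $S^3$ bounds a ball on each side \cite{Alexander}, so all connected summands of $S^3$ are spheres.
\end{itemize}
Homology is taken with coefficients in $\mathbb Z/2$.

\subsection{Layers provide a Morse gradient}
A layered complex with levels $0,\dots,m$ is \emph{tree-like} if $G_I$ is a tree for all non-empty $I\subset\{0,\dots,m\}$. The \emph{spine} of a layered $d$-triangulation $T$ is $T^{<d-1}$, which for $d=3$ is the complex $T^{T_0}$ of \cite{BL}. The spine of an arboreal triangulation is tree-like.

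\begin{lemma}\label{lem:match}
Let $K$ have levels at most $m$, where $m\ge1$, and let $G_m(K)$ be a tree. The following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item $G_m(K)$ has a perfect matching;
\item $K$ collapses onto $K^{<m}$;
\item $H_*(K,K^{<m})=0$;
\item $U_m(K)^{<m}$ is contractible.
\end{enumerate}
In a tree-like complex every layer except $G_0$ has a perfect matching, and the complex is collapsible.
\end{lemma}

\begin{proof}
A bipartite forest with a perfect matching on $2s>0$ nodes has a leaf in each class, since otherwise it would have at least $2s$ edges. An up leaf is a free face of its partner. Removing both and repeating proves (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Under (iii) the incidence matrix between the two classes of $G_m$ is invertible, and a non-zero term of its determinant is a perfect matching. Applying these equivalences to the contractible complex $U_m(K)$, which has the same layer $G_m$, gives (i)$\Leftrightarrow$(iv).

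The last statement follows by induction on $m$. If $K$ is tree-like, so are $K^{<m}$ and $U_m(K)^{<m}$. Both are therefore collapsible, and (iv) holds.
\end{proof}

Let $T$ be arboreal. After the removal of an open $d$-simplex, $T$ collapses along $G_{d-1}$ onto its spine, and then to a point by Lemma~\ref{lem:match}. These collapses form a Morse gradient with two critical simplices. As $T$ is a contractible complex with one $d$-cell attached, it is homotopy equivalent to $S^d$. If $T$ is a PL manifold, the complement of a small open ball is collapsible and hence a ball, so $T$ is a sphere. The case $d=3$ of the next lemma, where the hypothesis is automatic, completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:links}
Let $T$ be arboreal of dimension $d\in\{3,4\}$. If the links of all edges are spheres, then $T$ is a sphere.
\end{lemma}

\begin{proof}
Away from its vertices $T$ is a PL manifold, and the cells dual to the faces of positive level form a cell complex $D$. The cell dual to a down leaf of $G_1$ is a free face of the cell dual to its partner. As in Lemma~\ref{lem:match}, we can thus collapse away the duals of $G_1,\dots,G_{d-2}$, in this order. What remains is the dual spanning tree, so $D$ is collapsible.

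In the barycentric subdivision, $D$ and the spanning tree $E$ are spanned by complementary sets of vertices. Hence $T$ is the union of regular neighbourhoods of $D$ and of $E$, which meet along their common boundary. The first is a ball. The second consists of the cones over the vertex links, joined by one 1-handle for each edge of $E$. The connected sum of the vertex links is therefore $S^{d-1}$. Since $d-1\le3$, every vertex link is a sphere, and $T$ is a PL manifold.
\end{proof}

\subsection{Planar quadruple-trees are 4-spheres}

\begin{proposition}\label{prop:genus}
For $T=\Phi(t,\pi_1,\pi_2,\pi_3)$, the genera of the links of the edges of $T$ add up to $g$.
\end{proposition}

\begin{proof}
Abbreviate $\ell(\pi_i,\pi_j)$ to $\ell_{ij}$, and similarly for $\ell_{123}$. Let $T$ have $N$ four-simplices, $p$ down triangles and $m$ down tetrahedra, so that $n=3N+4$ and $m=3N/2+1$.

The triangulations $A$ and $H$ have $N+4$ and $m+3$ vertices, whence $\ell_{12}=N+3$ and $\ell_{13}=m+2$. By Lemma~\ref{lem:fold}, $U_1(T)$ is the pushout of the quotients $U_1(A)$ and $U_1(H)$ of $t$. Their contours are $\Glue(t,\pi_2)$ and $\Glue(t,\pi_3)$, so $U_1(T)$ has $\ell_{23}$ down edges. These form a spanning tree on its $p+2$ vertices, so $\ell_{23}=p+1$. Now \eqref{eq:genus} reads
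\[
2g=2\ell_{123}-p-3+N/2 .
\]
By the perfect matchings of Lemma~\ref{lem:match}, $T$ has $f_1=\ell_{123}+p$ edges and $f_2=p+m$ triangles. It has $f_3=5N/2$ tetrahedra. The edge links are $f_1$ connected closed orientable surfaces, of total Euler characteristic
\[
3f_2-6f_3+10N=3p+3-N/2=2f_1-2g .\qedhere
\]
\end{proof}

If $g=0$, then $T$ is a sphere by Lemma~\ref{lem:links}. If $g>0$, the interior points of some edge have non-zero local homology in degree three, so $T$ is not a manifold. This proves Theorem~\ref{thm:four}, apart from the examples, which are given in Proposition~\ref{prop:seed} and Section~\ref{sec:torus}.

\subsection{A closer look at the spine}
Map a layered complex $K$ to the simplex whose vertices are the levels, by sending the barycentre of each face to its level and extending affinely over the barycentric subdivision. Let $X_I(K)$ be the preimage of the barycentre of the face $I$. Thus $X_{\{j\}}=G_j$, and a point of $X_I$ is the average of points $p_i\in G_i$, $i\in I$, that lie in a common flag (a simplex of the barycentric subdivision). The advantage of $X_I$ over $G_I$ is that it respects unions and intersections of subcomplexes.

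\begin{lemma}\label{lem:fibre}
If $G_J(K)$ is a tree for all non-empty $J\subsetneq I$, then $X_I(K)$ is homotopy equivalent to $G_I(K)$.
\end{lemma}

\begin{proof}
Let $|I|\ge2$, $j=\max I$ and $U=U_j(K)$. The flags whose largest face has level $j$ are the same in $K$ and in $U$, so $X_I(K)=X_I(U)$. Forgetting $p_j$ defines a map $X_I(U)\to X_{I\setminus\{j\}}(U)$. Each fibre is the subtree of $G_j$ spanned by the nodes that contain some given face of $U$. A PL map of compact polyhedra with contractible fibres is a homotopy equivalence \cite{Smale}, and we conclude by induction on $|I|$.
\end{proof}

By induction on $|I|$, the condition that the $G_I$ are trees can thus be replaced, in the definitions of arboreal and tree-like, by the condition that the $X_I$ are contractible, or merely acyclic.

\begin{proposition}\label{prop:spine}
A layered sphere is arboreal if and only if its spine is tree-like.
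\end{proposition}

\begin{proof}
Assume that the spine of $T$ is tree-like. Let $M_I\subset T$ be the set of points whose image in the simplex of levels has all its coordinates in $I$ maximal. Scaling down the other coordinates retracts $M_I$ onto $X_I$.

Near a point whose maximal coordinates are exactly those in $J$, rescaling these coordinates exhibits $T$ as the product of the open simplex $J$ with another factor. That factor is necessarily a homology manifold. Hence $M_I$ is a compact homology manifold of dimension $d+1-|I|$, with boundary $\bigcup_{j\notin I}M_{I\cup\{j\}}$.

Let $I\subsetneq\{0,\dots,d-2\}$, and put $Z=\partial M_I$, or $Z=T$ if $I$ is empty. In the first case $M_I$ is acyclic, so in both cases $Z$ is a homology sphere. The union $R$ of the $M_{I\cup\{j\}}$ with $j\notin I$ and $j\le d-2$ is acyclic, because these sets and all their intersections are. By Alexander duality $Z\setminus R$ is acyclic, and it retracts onto $X_{I\cup\{d-1\}}$. So $T$ is arboreal. The converse is immediate.
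\end{proof}

\section{Arboreal subdivisions}

In this section every edge has distinct endpoints. The faces containing a face $\alpha$ are then the joins $\alpha*\beta$, where $\beta$ runs over the faces of the link of $\alpha$, the empty face included. A face is \emph{plain} if it and all its faces are up. A \emph{section} of an arboreal sphere is a subcomplex of plain faces that cuts it into two PL balls.

\subsection{Inserting lenses}\label{sec:lens}
We use two layered complexes called \emph{lenses}, each with two \emph{sides}. The lens $\Lambda_0$ is a down edge, and its sides are its endpoints. The lens $\Lambda_1$ is the disc formed by the four down triangles
\[
abr,\qquad ars,\qquad brs,\qquad abs .
\]
The two copies of $ab$ are kept distinct and are its sides. Its down edges are $as$ and $rs$. Both lenses have the following property.
\begin{itemize}
\item[($*$)] For every $I$, each component of $X_I$ is contractible and meets each side in exactly one point, and these two points are copies of each other.
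\end{itemize}
This is clear for $\Lambda_0$. For $\Lambda_1$, the components of $G_0$ are the path $a,s,r$ and the vertex $b$, and $G_1$ is a tree. The graph $G_{01}$ consists of the vertex $b$ and a path that joins the copies of $a$ in the two sides. The proof of Lemma~\ref{lem:fibre}, which here uses only that $G_1$ is a tree, transfers this to $X_{01}$.

Given a complex $L$, we layer the join $\Lambda_k*L$ by declaring $\gamma*\beta$ to be down exactly when $\gamma$ is a down face of $\Lambda_k$. Its sides are the joins of $L$ with the sides of $\Lambda_k$.

\begin{lemma}\label{lem:insert}
Let $T$ be an arboreal sphere and $\alpha$ a face of dimension $k\le1$. Let $L$ be a subcomplex of the link of $\alpha$ that cuts it into two connected manifolds with boundary $L$, and assume that $\alpha*\beta$ is plain for all $\beta\in L$. Cut $T$ open along these faces $\alpha*\beta$, including $\alpha$ itself, and fill the gap with $\Lambda_k*L$. The resulting triangulation $T'$ is arboreal.
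\end{lemma}

\begin{proof}
We first show that $\Lambda_k*L$ satisfies ($*$). Its layer $G_i$ is a disjoint union, over the faces $\beta$ of $L$, of copies of $G_{i-|\beta|}(\Lambda_k)$. Here $|\beta|\ge0$ is the number of vertices of $\beta$, and $G_{-1}$ is a point that stands for the empty face. So $X_I(\Lambda_k*L)$ splits into pieces indexed by the weakly increasing chains $(\beta_i)_{i\in I}$. A piece consists of families of points $q_i\in G_{j_i}(\Lambda_k)$, with $j_i=i-|\beta_i|$, such that the faces supporting $q_i$ are contained in those supporting $q_{i'}$ for $i<i'$.

The points $q_i$ with the same value $j_i=j\ge0$ lie on one edge or node of $G_j$. Read in order, they are first at the up end, then at most once in the interior, and then at the down end. They are therefore determined by their average, which can be any point. The piece is thus empty or homeomorphic to $X_J(\Lambda_k)$, where $J$ is the set of non-negative $j_i$, and it is a point if $J=\emptyset$. This identification is compatible with the sides, which proves ($*$).

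Let $T^c$ be the cut complex. Then $X_I(T)$ is obtained from $X_I(T^c)$ by identifying finitely many disjoint pairs of points, namely the two copies of each point that lies in an open face $\alpha*\beta$. By ($*$), $X_I(T')$ is obtained instead by joining each pair through a contractible space, and attaching further contractible spaces at single points. The two results are homotopy equivalent, and Lemma~\ref{lem:fibre} concludes the proof.
\end{proof}

Suppose that $\alpha$ lies in a section $\Sigma$ and that $L$ is its link in $\Sigma$. The insertion then places between the two balls a region $\{(x,h):x\in\Sigma,\ 0\le h\le\phi(x)\}$, where $\phi\geq0$ is a PL function that is positive exactly on the open star of $\alpha$. As the balls have collars, $T'$ is again a sphere. We obtain two moves.
\begin{itemize}
\item \emph{Tent move.} If $\alpha$ is a vertex, we may take for $\phi$ any positive multiple of its barycentric coordinate. The lower and upper boundaries of the region are sections isomorphic to $\Sigma$.
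\item \emph{Edge move.} If $\alpha=ab$, replacing $ab*L$ by $(ar\cup rb)*L$ gives a section of $T'$. It is isomorphic to the stellar subdivision of $\Sigma$ at $ab$.
\end{itemize}

\subsection{Initial triangulations}
It remains to find spheres to which the moves apply. Call a layered $k$-simplex $\tau$ \emph{tame} if $X_I(\partial\tau)$ is contractible for all non-empty $I\subsetneq\{0,\dots,k-1\}$. For $k\geq 2$, separating the sets that contain $k-1$ shows that $\tau$ is tame if and only if $(\partial\tau)^{<k-1}$ is tree-like and $\tau$ has exactly one up facet, itself tame. A closed tame down simplex is tree-like, since it is its own top unfolding.

A triangle is tame when it has exactly two down edges. A tetrahedron is tame when its down edges form a spanning tree and it has a single up triangle, which is tame. Indeed $G_1$ is then a subdivided dual tree minus a leaf, so it has a perfect matching, and $G_{01}$ is a tree by Lemma~\ref{lem:match}.

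\begin{lemma}\label{lem:double}
Let $S=\partial B$ be a stacked arboreal $k$-sphere with a tame $k$-simplex $\tau$. Then the complex $K$ obtained from $S$ by removing the interior of $\tau$ is tree-like. Moreover the double of $B$ has an arboreal layering with spine $K$.
\end{lemma}

\begin{proof}
We have $X_I(S)=X_I(K)\cup X_I(\tau)$, with intersection $X_I(\partial\tau)$. For proper $I$, the Mayer--Vietoris sequence shows that $X_I(K)$ is acyclic. For $I=\{0,\dots,k-1\}$, the space $X_I(S)$ is a closed 1-manifold, and hence a circle by Lemmas~\ref{lem:descent} and~\ref{lem:fibre}. Its part in $\tau$ is contractible and has boundary $X_I(\partial\tau)$. It is thus an arc, and so is the complementary part $X_I(K)$. Hence $K$ is tree-like.

In the double of $B$, give level $k$ to all faces outside $K$ and apply Proposition~\ref{prop:spine}.
\end{proof}

\begin{proposition}\label{prop:seed}
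For $d=3,4,5$ there is an arboreal $d$-sphere with a section. For $d=4,5$ it can be chosen with ten $d$-simplices, and with a section made of two $(d-1)$-simplices that have the same boundary.
\end{proposition}

\begin{proof}
Let $B$ be the stacked 4-ball with simplices
\[
u1234,\qquad v1234,\qquad xu234,\qquad zu123,\qquad yzu12,
\]
and let $S=\partial B$. We define two layerings $\lambda$ and $\lambda'$ of $S$. The down edges are $u1$, $u2$, $u3$, $v3$, $v4$, $x2$ and $z1$, together with $yu$ for $\lambda$ and $y2$ for $\lambda'$. The table lists the down triangles, each followed by its up edges.
\[
\begin{array}{llll}
\toprule
\text{both}& u12:\ 12 & u23:\ 23 & v23:\ v2,\,23\\
& v12:\ v1,\,v2,\,12 & v13:\ 13,\,v1 & v24:\ 24,\,v2\\
& u24:\ u4,\,24 & u14:\ 14,\,u4 & u34:\ 34,\,u4\\
& x23:\ x3,\,23 & xu3:\ xu,\,x3 & x24:\ x4,\,24\\
& z12:\ z2,\,12 & zu2:\ zu,\,z2 & zu3:\ z3,\,zu\\
\midrule
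\lambda& y12:\ y1,\,y2,\,12 & yz1:\ yz,\,y1 & yu2:\ y2\\
\lambda'& y12:\ y1,\,12 & yz1:\ yz,\,y1 & yu1:\ yu,\,y1\\
\bottomrule
\end{array}
\]

\emph{Dimension three.} In both layerings $G_0$ and $G_1$ are trees, and pairing each triangle with its first listed edge gives a perfect matching of $G_1$. So $G_{01}$ is a tree by Lemma~\ref{lem:match}, and $S$ is arboreal by Proposition~\ref{prop:spine}. The boundary of $1234$ is a section.

\emph{Dimension four.} The tetrahedron $xu23$ is tame. By Lemma~\ref{lem:double}, applied with $\lambda$, its complement $K$ in $S$ is tree-like and the double of $B$ is arboreal. The two copies of $1234$ form a section.

\emph{Dimension five.} The cone $w*B$ is a stacked 5-ball with boundary $S'=B\cup w*S$. We layer $B$ as in the previous step. Among the edges at $w$, only $wy$ is down. For a face $\alpha$ of $S$ of positive dimension, $w*\alpha$ is down exactly when $\alpha$ is down for $\lambda'$. We check that the spine of $S'$ is tree-like.
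\begin{itemize}
\item $G_0$ is $G_0(K)$ with the pendant edge $wy$.
\item $G_1$ consists of $G_1(K)$ and a copy of $G_0(S,\lambda')$ minus its leaf $y$, joined by the single incidence $y2\subset wy2$. Both parts are trees with perfect matchings. So $G_1$ is such a tree too, and $G_{01}$ is a tree.
\item $G_2$ consists of $G_2(K)$ and a copy of $G_1(S,\lambda')$, joined by the single incidence $yu1\subset wyu1$. It is likewise a tree with a perfect matching.
\item $U_2$ is the union of $U_2(K)$ and $w*V$ along the tame triangle $yu1$, where $V=U_1(S,\lambda')$. So $G_{02}$ and $G_{12}$ are trees if $G_0(w*V)$ and $G_1(w*V)$ are. By the table, $y$, $y2$ and $yu$ each have one preimage in $V$, and $y$ is a leaf of the tree $G_0(V,\lambda')$. The graph $G_0(w*V)$ arises from this tree by replacing $y2$ with $yu$ and adding $wy$, so it is a tree. The graph $G_1(V,\lambda)$ arises from $G_1(S,\lambda')$ by deleting the pendant path $yu1,\,yu$ and adding the leaf $y2$. Joining it at $y2$ to a copy of $G_0(V,\lambda')$ minus $y$ gives $G_1(w*V)$, which is therefore a tree.
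\item By Lemma~\ref{lem:match}, the complex $U_2^{<2}$ is contractible. So is its level-zero part $G_{02}$. Condition (iii) of that lemma thus holds for $U_2^{<2}$ with $m=1$, and condition (iv) says that $G_{012}$ is a tree.
\end{itemize}
By Proposition~\ref{prop:spine}, $S'$ is arboreal.

The tetrahedron $yu12$ is tame for both $\lambda$ and $\lambda'$. The five checks above remain valid with this closed tetrahedron in place of both $K$ and $S$, and they show that the part of level at most $2$ of $\tau=wyu12$ is tree-like. The only up facet of $\tau$ is $wyu2$. It has down edges $wy$, $yu$, $u2$ and the single up triangle $wyu$, so it is tame. Hence $\tau$ is tame, and the double of $w*B$ is arboreal by Lemma~\ref{lem:double}. The two copies of $w1234$ form a section.
\end{proof}

\subsection{Every sphere has an arboreal subdivision}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Subdivide $S$ into a simplicial complex and remove an open $d$-simplex. What is left is a PL ball, so it has a subdivision $Y$ that embeds linearly in $\mathbb R^d$. Take the sphere of Proposition~\ref{prop:seed}, and identify one $(d-1)$-simplex $\rho$ of its section with a simplex in $\mathbb R^{d-1}$. After a suitable affine map, $Y$ lies in $\rho\times\mathbb R$, and the hyperplanes spanned by its $(d-1)$-faces are the graphs of distinct affine functions $h_1,\dots,h_s$ that are positive on $\rho$.

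Treat the hyperplanes $\{h_i=h_j\}$ of $\mathbb R^{d-1}$ one at a time. As long as an edge in $\rho$ crosses the current hyperplane, subdivide it at the crossing point by an edge move. Each move lowers the number of edges crossing this hyperplane and creates no crossing with the earlier ones. In the end the order of the $h_i$ is constant on each simplex in $\rho$. Their increasing rearrangement $\hat h_1\le\dots\le\hat h_s$ therefore consists of functions that are affine on each simplex. Put $\hat h_0=0$.

For $i=1,\dots,s$ in turn, raise each vertex $x$ in $\rho$ from height $\hat h_{i-1}(x)$ to height $\hat h_i(x)$ by a tent move on the current upper section, skipping the vertices where the two heights agree. The result is an arboreal sphere $T$. The simplices inserted above $\rho$ triangulate the region between the graphs of $0$ and $\hat h_s$, and none of them is crossed by the graph of any $h_i$.

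Each $d$-simplex of $Y$ lies in this region and is an intersection of half-spaces bounded by such graphs. So $T$ contains a subdivision of $Y$ as a subcomplex. By Newman's theorem the closure of its complement is a PL ball. The identification of boundaries extends, by coning, to a PL homeomorphism from this ball to the simplex removed from $S$.
\end{proof}

\subsection{A quadruple-tree that is not planar}\label{sec:torus}
Start from the 4-sphere of Proposition~\ref{prop:seed} and perform an edge move at an edge $ab$ of the section. In the new section, the link of the new vertex $r$ is the suspension of a cycle $Z$, with apices $a$ and $b$. Subdivide by edge moves all edges that join $a$ or $b$ to $Z$. The triangles of the link that meet $Z$ then form an annulus $R$, whose interior is the open star of $Z$.

Now perform a tent move at each vertex of $Z$. In the link of $r$ in the 4-sphere, this inserts a solid torus bounded by two copies of $R$. Both copies come from sections, so their union $L$ is a torus to which Lemma~\ref{lem:insert} applies with $\alpha=r$. We obtain an arboreal 4-triangulation with an edge whose link is $L$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:genus}, any rooting of it comes from a quadruple-tree with $g>0$. This completes the proof of Theorem~\ref{thm:four}.

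\section{Enumerative bounds}\label{sec:bounds}

\begin{proposition}
For all $d\ge2$ we have $|\mathcal M^d_n|\le4^{(d+1)n}$. For $d\in\{4,5\}$ and $k\ge0$, there are at least $d^{\,k}$ rooted arboreal $d$-spheres with $10+2k$ simplices of dimension $d$.
\end{proposition}

\begin{proof}
The upper bound follows from $|\mathcal O_n|=\operatorname{Cat}(2n-2)\le16^n$ and $|\mathcal P_n|=\operatorname{Cat}(n)\le4^n$.

For the lower bound, root the sphere of Proposition~\ref{prop:seed} and regard the ball that contains the root as the lower one. Perform $k$ tent moves, each on the upper section left by the previous one. There are $d$ choices of vertex at every step, and every move adds two $d$-simplices.

A rooted isomorphism between two of the resulting spheres is the identity on the lower ball. A simplex inserted by a tent move has exactly one down edge, which reveals the chosen vertex. So the first moves agree, and by induction the two sequences of moves are equal.
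\end{proof}

For $d=4$ the number $5N/2$ of tetrahedra is an integer, so $N$ is even. Substituting $n=3N+4$ and $N=10+2k$ gives the bounds on $Q_N$ stated in Section~2.

\end{document}
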